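# The Degrees of Freedom of Reciprocal Networks: A Counterexample to Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The duality conjecture asserts that a wireless network has the same degrees of freedom (DoF) as its reciprocal, in which all links and messages are reversed. The conjecture is disproved. A relay network with generic channels and 9 unicast messages is given that has more than 3.075 DoF, while its reciprocal has exactly 3. With $K=9^k$ messages, the ratio exceeds $K^{0.011}$. Duality also fails for the DoF region of the Y-channel with 19 or more users, even with single antennas. The converse is a genie-aided bound. The achievability combines a nonlinear covering code with network coding over the air. As byproducts, linear schemes are shown to lose an unbounded factor in DoF, and reversing all edges of a graph is shown to change multiple-unicast capacity, index coding rate, and asymptotic guessing number.

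## I. Introduction

Many wireless networks perform equally well when the direction of communication is reversed. The classical instance is the duality of Gaussian multiple-access and broadcast channels [1]. Linear schemes can also be reversed, by transposing them, both in interference networks [2] and in deterministic relay networks [3].

In 2012, Jafar conjectured several general properties of the DoF, which are recorded in [4, Sec. 1]. The *duality conjecture* says that reciprocal networks have the same DoF for almost all channels. The *linearity conjecture* says that linear beamforming over time-varying channels achieves the DoF.

The closest earlier results concern wired networks. Riis [5] and Dougherty and Zeger [6] found networks that have an exact zero-error solution while their reverses do not. This does not separate capacities, because a rate that cannot be attained may still be approached. Baber *et al.* [7] asked whether reversing a digraph can change its asymptotic guessing number. To our knowledge, this question has remained open. Kaced [8] showed that information inequalities are not closed under polymatroid duality, but that operation is different from reversing a network.

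In this paper, we disprove the duality conjecture by an unbounded factor, and answer the question of [7] affirmatively. We build on the method that Chaaban, Ochs, and Sezgin used for the 3-user MIMO Y-channel [9]. Their converse gives a receiver the relay's observation and enough messages to imitate other receivers in turn. Their scheme, following [10], aligns pairs of signals so that the relay receives network-coded sums. We combine several such imitations into an inequality that holds for every code in one direction of a network, but can be violated by nonlinear codes in the other.

The violating code uses a covering argument in the style of Marton [11]. It is applied to a distribution known to violate Ingleton's inequality [12]. The gap is amplified by lexicographic products, as in [13]. The linearity conjecture fails as a consequence. Its wired counterpart was already known to be false [13]–[15].

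We write $[K]=\{1,\dots,K\}$ and $m_S=(m_p)_{p\in S}$. The symbol $(\cdot)^\dagger$ denotes transposition, and logarithms are binary. Section II defines the networks and states the theorems. Section III proves the upper bounds, and Section IV gives the schemes. Section V discusses the result and its consequences.

## II. System Model

A wireless network is a directed graph of full-duplex nodes. At time $i$, node $v$ receives

$$\mathbf y_v(i)=\sum_{u\to v}\mathbf H_{vu}\mathbf x_u(i)+\mathbf z_v(i),$$

where the noises are i.i.d. standard Gaussian. The channel matrices are real, constant, and known to all nodes. Each node has power $P$, and its transmit signal may depend on its own messages and its past observations.

Messages are independent and uniform, and each has one source and one destination. A message with achievable rate $R(P)$ has DoF $\lim_{P\to\infty}R(P)/(\frac12\log P)$. The DoF region is the closure of the set of achievable DoF tuples, and $d_\Sigma$ is the largest coordinate sum in this region.

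The *reciprocal* $\mathcal N^\dagger$ of a network $\mathcal N$ is obtained by reversing every link, transposing its matrix, and exchanging the source and destination of every message.

Our networks are built from the sets $S_p$ in Table I. Each $p\in[9]$ has a letter $V_p$ and a list of other letters $T_p$. The set $S_p$ consists of all $j\ne p$ whose letter $V_j$ equals $V_p$ or occurs in $T_p$. We also define

$$S_p^\dagger=\{j:p\in S_j\},\qquad J_p=\{j\ne p:p\notin S_j\}.\tag{1}$$

**Table I.** The basic pattern.

| $p$ | $V_p$ | $T_p$ | $S_p$ | $J_p$ |
|---|---|---|---|---|
| 1 | $A$ | $C,D$ | 3, 4, 5, 6, 7, 8, 9 | 2, 8, 9 |
| 2 | $B$ | $C,D$ | 3, 4, 6, 7, 8, 9 | 1, 6, 7 |
| 3 | $C$ | $A,B,D$ | all but 3 | 5, 7, 9 |
| 4 | $D$ | $A,B,C$ | all but 4 | 5, 6, 8 |
| 5 | $A$ | $B$ | 1, 2 | 2, 8, 9 |
| 6 | $C$ | $A$ | 1, 3, 5, 8 | 5, 7, 9 |
| 7 | $D$ | $A$ | 1, 4, 5, 9 | 5, 6, 8 |
| 8 | $C$ | $B$ | 2, 3, 6 | 5, 7, 9 |
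| 9 | $D$ | $B$ | 2, 4, 7 | 5, 6, 8 |

The $k$-th power of this pattern has the $K=9^k$ indices $p\in[9]^k$. For $j\neq p$, we put $j\in S_p$ if $j_i\in S_{p_i}$ at the first position $i$ where $j$ and $p$ differ. The sets $S_p^\dagger$ and $J_p$ are again given by (1).

The network $\mathcal N_k$ has $K$ single-antenna sources and $K$ destinations with $K$ antennas each. It also has two relays: relay 1 with $K$ antennas, and relay 2 with one antenna. Source $p$ has a message $m_p$ for destination $p$. The links are

$$\text{every source}\to\text{relay 1}\to\text{relay 2}\to\text{every destination},$$

together with a link from source $j$ to destination $p$ whenever $j\in S_p$.

In a *linear scheme* of length $n$, source $p$ holds $n_p$ real symbols. Every node sends linear functions of its symbols or past observations. With the noise removed, each destination must recover its symbols. Such a scheme has $\sum_p n_p/n$ DoF.

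Define

$$\eta=2-\tfrac34\log3=0.8112\ldots,\qquad \gamma=4-\frac{3}{4\eta}=3.0755\ldots$$

**Theorem 1.** *For every $k\ge1$ and almost all channel matrices,*

$$d_\Sigma(\mathcal N_k)\ge\gamma^k,\qquad d_\Sigma(\mathcal N_k^\dagger)=3^k .$$

*The largest DoF of a linear scheme in $\mathcal N_k$ is $3^k$.*

The ratio is thus at least $(\gamma/3)^k>K^{0.011}$.

*Remark 1.* The lower bound $\gamma^k$ and both upper bounds $3^k$ also hold when the coefficients are known and vary i.i.d. in time with a bounded continuous distribution. The upper bounds use only boundedness. The scheme for $\gamma^k$ uses only zero-forcing reception and point-to-point codes, which give one DoF per stream under such fading. Hence the linearity conjecture fails as well.

The network $\mathcal N_k$ has a specially chosen topology. The second theorem concerns a standard model. In the $L$-user Y-channel, $L$ users with $M$ antennas each are linked in both directions to a relay with $N$ antennas. User $j$ has a message with DoF $d_{jl}$ for each user $l\ne j$. The reciprocal is again a Y-channel, in which the matrix $\mathbf d=(d_{jl})$ is replaced by $\mathbf d^\dagger$.

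**Theorem 2.** *Let $L\ge19$ and $M\ge N\ge1$. There is a tuple $\mathbf d$ that lies in the DoF region of the $L$-user Y-channel for all full-rank channel matrices, while $\mathbf d^\dagger$ lies outside the region for all channel matrices.*

*Remark 2.* Theorem 1 of [16] states that, for $N\le M$, this region is given by a family of inequalities that is invariant under transposition. That statement therefore cannot hold for every number of users. Section V confirms this with a separate, elementary example.

## III. Upper Bounds

We first prove an inequality for set functions. We then apply it to mutual informations and to ranks.

### A. A Submodular Bound

A *polymatroid* is a nondecreasing submodular set function $r$ with $r(\emptyset)=0$. Write $r(S|T)=r(S\cup T)-r(T)$. By submodularity and monotonicity, this is nonincreasing in $T$.

**Lemma 1.** *Every polymatroid $r$ on $[9]^k$ satisfies*

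$$\sum_p r(p|J_p)\le 3^k\,r([9]^k).$$

*Proof.* Let $k=1$ and $\delta_p=r(p|J_p)$. We abbreviate $r(\{5,7,9\})$ to $r(579)$, and so on. Rows 2, 3, and 4 of Table I give

$$\delta_2+\delta_3+\delta_4\le3r([9])-r(167)-r(579)-r(568).\tag{2}$$

Two of the subtracted sets share the element 5. As in the alignment-chain bounds of [17], submodularity gives

$$r(579)+r(568)\ge r(5)+r(56789)\ge\delta_5+r(6789).\tag{3}$$

Since $7\in J_6$,

$$r(167)=r(7)+r(6|7)+r(1|67)\ge\delta_7+\delta_6+r(1|6789).\tag{4}$$

Since $9\in J_8$ and $8,9\in J_1$,

$$r(6789)+r(1|6789)\ge r(189)=r(9)+r(8|9)+r(1|89)\ge\delta_9+\delta_8+\delta_1.\tag{5}$$

Combining (2)–(5) proves the case $k=1$.

For $k>1$, define the blocks $Q_a=\{a\}\times[9]^{k-1}$, and let $Q_S=\bigcup_{a\in S}Q_a$. For $p=(a,p')$, we have $J_p=Q_{J_a}\cup(\{a\}\times J_{p'})$. The function $r(\cdot|Q_{J_a})$ is a polymatroid on $Q_a$. By induction,

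$$\sum_{p\in Q_a}r(p|J_p)\le3^{k-1}r(Q_a|Q_{J_a}).$$

Now sum over $a$, and apply the case $k=1$ to the polymatroid $S\mapsto r(Q_S)$. ∎

### B. Genie-aided Bounds

**Lemma 2.** *For independent messages $m=(m_p)_{p\in[9]^k}$ and any observation $Y$,*

$$\sum_p I(m_p;Y|m_{S_p^\dagger})\le3^k I(m;Y).$$

*Proof.* Put

$$r(S)=I(m_S;Y|m_{S^c})=\sum_{p\in S}H(m_p)-H(m|Y)+H(m_{S^c}|Y).$$

The last expression is submodular in $S$ and vanishes at $S=\emptyset$. For $p\notin S$, the chain rule gives

$$r(p|S)=I(m_p;Y|m_{(S\cup\{p\})^c})\ge0.$$

Thus $r$ is a polymatroid. The complement of $J_p\cup\{p\}$ is $S_p^\dagger$, so Lemma 1 gives the claim. ∎

Below, $n$ is the block length, $\varepsilon_n\to0$, and $\mathcal O(1)$ is bounded independently of $n$ and $P$.

*The network $\mathcal N_k^\dagger$.* Here the signals travel from the sources to relay 2, then to relay 1, and then to the destinations. Destination $p$ also hears the sources in $S_p^\dagger$.

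Let $Y$ consist of the sequence received by relay 2 and the noise sequences at all other nodes. Then $Y$ determines the signals sent by both relays. A genie that supplies $Y$ and $m_{S_p^\dagger}$ therefore supplies the whole received signal of destination $p$. By Fano's inequality,

$$n(R_p-\varepsilon_n)\le I(m_p;Y|m_{S_p^\dagger}).$$

Relay 2 has one antenna, and the other noises are independent of its observation and of the messages. Hence $I(m;Y)\le\frac n2\log P+n\mathcal O(1)$. Lemma 2 gives $d_\Sigma(\mathcal N_k^\dagger)\le3^k$.

*The Y-channel.* We use the basic pattern and 19 users, named $s_1,\dots,s_9$, $t_1,\dots,t_9$, and $u$. Given positive numbers $\rho_1,\dots,\rho_9$, put

$$\kappa=\sum_j\rho_j+\sum_p\sum_{j\in S_p}\rho_j,\qquad\lambda=\frac N{1+\kappa}.$$

Table II defines $\mathbf d$. All other messages have zero DoF.

**Table II.** The tuple $\mathbf d$.

| Message | From | To | DoF |
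|---|---|---|---|
| $m_p$ | $s_p$ | $t_p$ | $\lambda\rho_p$ |
| $a_{pj}$, for $j\in S_p$ | $t_p$ | $s_j$ | $\lambda\rho_j$ |
| $w_j$ | $u$ | $s_j$ | $\lambda\rho_j$ |

We claim that

$$\mathbf d^\dagger\text{ lies in the DoF region}\quad\Longrightarrow\quad\sum_p\rho_p\le3.\tag{6}$$

Keep the names of the messages after reversing them. Let $Y$ consist of the relay's observation $\mathbf y_r^n$, all downlink noises, and all messages not listed in Table II. Then $Y$ determines the received signal of every user. A receiver that holds $Y$ can thus imitate any user whose outgoing messages it knows.

Give a receiver $Y$ and $m_{S_j^\dagger}$. It proceeds in three steps.

1. User $u$ now sends no listed message. The receiver imitates $u$ and decodes $w_j$.
2. User $t_p$ sends only $m_p$. For each $p\in S_j^\dagger$, the receiver imitates $t_p$ and decodes $a_{pj}$.
3. The receiver now knows all outgoing messages of $s_j$. It imitates $s_j$ and decodes $m_j$.

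Fano's inequality and Lemma 2 give

$$n\Big(\sum_jR(m_j)-\varepsilon_n\Big)\le3I(m;Y).\tag{7}$$

By steps 1 and 2, all messages $a_{pj}$ and $w_j$ can be decoded from $Y$ and $m$. If $R'$ is their total rate, then

$$I(m;Y)+n(R'-\varepsilon_n)\le I(m,a,w;Y)\le h(\mathbf y_r^n)-h(\mathbf z_r^n)\le\frac{nN}2\log P+n\mathcal O(1).\tag{8}$$

The middle inequality allows for feedback. Indeed, the messages, the downlink noises, and $\mathbf y_r^{i-1}$ determine all inputs at time $i$, and are independent of $\mathbf z_r(i)$.

In DoF terms, (7) and (8) give $\lambda\sum_p\rho_p\le3(N-\lambda\kappa)=3\lambda$. This proves (6).

### C. Linear Schemes

Consider a linear scheme of length $n$ for $\mathcal N_k$, with symbol vector $\mathbf u=(\mathbf u_p)$. Without noise, relay 2 sends $\mathbf F\mathbf u$ for some matrix $\mathbf F$ with $n$ rows. Destination $p$ sees a linear function of $\mathbf F\mathbf u$ and $\mathbf u_{S_p}$. Since it recovers $\mathbf u_p$, there are matrices $\mathbf W_p$ and $\mathbf E_{pj}$ with

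$$\mathbf W_p\mathbf F\mathbf u=\mathbf u_p+\sum_{j\in S_p}\mathbf E_{pj}\mathbf u_j .$$

Let $r(S)$ be the dimension spanned by the rows of $\mathbf W_p\mathbf F$ for $p\in S$. This is a polymatroid bounded by $n$.

In the columns belonging to $\mathbf u_j$, the matrix $\mathbf W_j\mathbf F$ is the identity, while $\mathbf W_p\mathbf F$ is zero for all $p\in J_j$. Thus $r(j|J_j)\ge n_j$. Lemma 1 gives $\sum_jn_j\le3^kn$.

## IV. Achievability

The main component is an index code. One encoder maps all messages to a word of $n$ bits, and decoder $p$ recovers $m_p$ from this word and $m_{S_p}$. We construct this code first, and then use it in the two wireless networks.

### A. The Covering Code

Let $C$ and $D$ be independent uniform bits, and let

$$A=\max\{C,D\},\qquad B=\min\{C,D\}.$$

From now on, the letters in Table I denote these random variables. We have $H(A)=H(B)=\eta$ and $H(A,B)=\frac32$. Conditioned on either $C$ or $D$, each of $A$ and $B$ has entropy $\frac12$. Moreover, $A+B=C+D$.

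The quantities $I_p=I(V_p;T_p)$ are therefore

$$I_1=I_2=\eta,\quad I_3=I_4=1,\quad I_5=2\eta-\tfrac32,\quad I_6=I_7=I_8=I_9=\eta-\tfrac12 .\tag{9}$$

The divergence of the joint distribution from the product of its marginals is

$$\Delta=H(A)+H(B)+H(C)+H(D)-H(A,B,C,D)=2\eta .$$

Put $\rho_p^*=I_p/\Delta$. Then $0<\rho_p^*<1$, and

$$\sum_{p=1}^9\rho_p^*=\frac{8\eta-3/2}{2\eta}=\gamma.\tag{10}$$

**Lemma 3.** *Suppose that $0<\rho_p<\prod_{i=1}^k\rho^*_{p_i}$ for all $p\in[9]^k$. There are random index codes of length $n$, for messages of $\lfloor n\rho_p\rfloor$ bits, with the following property. The error probability, averaged over the code, tends to zero uniformly over all message tuples.*

*Proof.* Let $k=1$. Choose $\tau<1/\Delta$ such that $\rho_p<\tau I_p$ for all $p$. Let $\ell$ be the largest multiple of 4 not exceeding $\tau n$. Group the messages by their letters:

$$g_A=(m_1,m_5),\quad g_B=m_2,\quad g_C=(m_3,m_6,m_8),\quad g_D=(m_4,m_7,m_9).$$

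*Codebook.* For each letter $V$, each word $e\in\{0,1\}^n$, and each value of $g_V$, draw a sequence $V^\ell(e,g_V)$ i.i.d. from the marginal distribution of $V$. All these sequences are independent.

*Encoder.* Send the first word $e$ for which

$$\big(A^\ell(e,g_A),\,B^\ell(e,g_B),\,C^\ell(e,g_C),\,D^\ell(e,g_D)\big)$$

has joint type equal to the distribution of $(A,B,C,D)$. For fixed messages, the $2^n$ trials are independent. By the method of types [18, Thm. 11.1.4], each succeeds with probability at least $(\ell+1)^{-16}2^{-\ell\Delta}$. The encoder thus fails with probability at most

$$\exp\big(-(\ell+1)^{-16}2^{n-\ell\Delta}\big),$$

which tends to zero since $\tau\Delta<1$.

*Decoder $p$.* By the definition of $S_p$, this decoder knows $g_V$ for every letter $V$ in $T_p$. It therefore knows the selected sequences of these letters. It also knows all of $g_{V_p}$ except $m_p$. It looks for the unique value of $m_p$ whose sequence, together with the known sequences, has the distribution of $(V_p,T_p)$ as its joint type.

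If the encoder succeeds, the true value passes this test. The encoder inspects only sequences indexed by the true groups. Hence, conditioned on everything the encoder inspects, the sequence for a wrong value of $m_p$ is still i.i.d.

At most $2^{\ell H(V_p|T_p)}$ sequences pass the test, and each has probability $2^{-\ell H(V_p)}$. Some wrong value therefore passes with probability at most $2^{n\rho_p-\ell I_p}$, which tends to zero. None of these bounds depends on the message tuple.

For $k>1$, choose rates $\sigma_a$ and $\sigma'_{p'}$ that satisfy the hypothesis for $1$ and $k-1$, respectively, with $\rho_{(a,p')}<\sigma_a\sigma'_{p'}$. By induction, encode the messages of each block $Q_a$ into a word $e_a$ of $\lfloor n\sigma_a\rfloor$ bits. Then encode $(e_1,\dots,e_9)$ with an independent code for the basic pattern.

Decoder $(a,p')$ knows every message in $Q_{S_a}$, and hence knows $e_{S_a}$. It recovers $e_a$, and then its own message. The error bound for the outer code holds for every value of $(e_1,\dots,e_9)$, so a union bound completes the proof. ∎

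By averaging, there are deterministic codes with vanishing error probability for uniform messages.

### B. $d_\Sigma(\mathcal N_k)\ge\gamma^k$

Fix rates $\rho_p$ as in Lemma 3. Source $p$ sends its message with a Gaussian codebook at $\rho_p<1$ DoF. The $K\times K$ channel matrix from the sources to relay 1 is almost surely invertible. Relay 1 therefore decodes all messages by zero-forcing.

Relay 1 computes the index codeword, which requires one DoF, and sends it to relay 2. Relay 2 decodes it and forwards it. The hops operate simultaneously on successive blocks.

Destination $p$ has $K$ antennas and hears at most $K$ single-antenna transmitters. It separates them by zero-forcing, and decodes $m_{S_p}$ and the index codeword. It then recovers $m_p$. By (10), $\sum_p\rho_p$ can be made arbitrarily close to $\gamma^k$.

### C. Linear Schemes with $3^k$ DoF

Use only the messages in $U=\{1,3,4\}^k$. Any two distinct $j,p\in U$ satisfy $j\in S_p$. Each active source sends one symbol $u_p$ per channel use.

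In $\mathcal N_k$, relay 1 forms $\sum_{p\in U}u_p$, and relay 2 forwards it. Each active destination subtracts the symbols it has overheard.

In $\mathcal N_k^\dagger$, each source has $K$ antennas and reaches at most $K$ single-antenna receivers. By zero-forcing pre-coding, it can prescribe its contribution at each of them. Source $p$ delivers $u_p$ to relay 2. The relays forward the resulting sum to all destinations, where it arrives two channel uses later. At that time, source $p$ delivers $-u_p$ to every active destination other than its own. Each active destination is left with its own symbol.

In both schemes, a constant scaling meets the power constraints, and the effective noise is bounded. Both achieve $|U|=3^k$ DoF. Together with Section III, this proves Theorem 1.

### D. The Y-channel

By (10), we can choose $0<\rho_p<\rho_p^*$ with $\sum_p\rho_p>3$. Then (6) excludes $\mathbf d^\dagger$. It remains to achieve $\mathbf d$.

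Since $M\ge N$, each user can pre-code with a right inverse of its uplink matrix and post-code with a left inverse of its downlink matrix. This gives $N$ scalar channels on which the users' signals are aligned.

On such a channel, nested lattice codes let the relay decode the sum of two users' equal-rate messages, in a finite abelian group, at rate $\frac12\log P-\mathcal O(1)$ [19]. We denote this sum by $\oplus$. The sum and either summand determine the other summand.

By time sharing in the uplink, the relay decodes:

- $m_j\oplus a_{pj}$, for all $p$ and all $j\in S_p$;
- $m_j\oplus w_j$, for all $j$;
- the index codeword of $(w_1,\dots,w_9)$, which user $u$ computes from its own messages.

The first two items occupy $\lambda\kappa$ DoF. The third occupies $\lambda$ DoF by Lemma 3. The total is $N$, so the relay can broadcast all of them to every user during the next block.

User $s_j$ knows $m_j$, and so recovers $w_j$ and all $a_{pj}$. User $t_p$ knows $a_{pj}$ for $j\in S_p$. From these it obtains $m_j$, and then $w_j$, for all $j\in S_p$. The index codeword now gives it $w_p$, and $m_p\oplus w_p$ gives it $m_p$. This proves Theorem 2.

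## V. Discussion

The origin of the gap can be read from one identity. For any four random variables, expanding into entropies gives

$$\sum_{p=1}^9I_p-3\Delta=I(A;B)-I(A;B|C)-I(A;B|D)-I(C;D)-I(A;B|C,D).$$

If the variables are linear functions of a uniform vector over a finite field, Ingleton's inequality makes the right side nonpositive. For the maximum and minimum of two independent bits, the four subtracted terms vanish, while $I(A;B)>0$. In the reverse direction, the bound of 3 follows from submodularity alone, so no code can exceed it.

*Wired networks.* Replace each link of $\mathcal N_k$ by a noiseless link of unit capacity. By Lemma 3, the resulting acyclic multiple-unicast network has sum-capacity at least $\gamma^k$. Its reverse has sum-capacity at most $3^k$. This follows from Lemma 2, with $Y$ the word sent between the relays.

*Index coding.* Replace each $p\in[9]$ by $c_p$ vertices, where

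$$(c_1,\dots,c_9)=(8,8,10,10,1,3,3,3,3).$$

Let each copy of $p$ see exactly the copies of the elements of $S_p$. This defines a digraph $\Gamma$ on 49 vertices. Let $\Gamma^\dagger$ be its reverse.

Give each vertex a message of $b$ bits. Let $\beta$ be the infimum of the ratios $n/b$ at which index codes have vanishing error. By (9), $c_p\le10I_p$, so $\rho_p^*\ge c_p/(20\eta)$. Lemma 3, and Lemma 2 with Fano's inequality, now give

$$\beta(\Gamma)\le20\eta<16.23,\qquad\beta(\Gamma^\dagger)\ge\tfrac{49}3>16.33 .$$

*Guessing games.* In the game studied in [7], each vertex holds one of $s$ values and guesses it from the values it sees. An assignment wins if all guesses are correct. The asymptotic guessing number $\operatorname{gn}$ is the supremum, over $s$ and all strategies, of $\log_s$ of the number of winning assignments.

Take an index code for $\Gamma$ with error probability at most $\frac12$. Some codeword is produced by at least $2^{49b-n-1}$ correctly decoded tuples. With this codeword fixed, the decoders form a guessing strategy. Hence $\operatorname{gn}(\Gamma)\ge49-20\eta$.

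For $\Gamma^\dagger$, let $X$ be uniform on the winning assignments of any strategy, and let $X_p$ collect the values at the copies of $p$. With entropies in base $s$,

$$r(S)=\sum_{p\in S}c_p-H(X)+H(X_{S^c})$$

is a polymatroid, since $H(X_p)\le c_p$. It satisfies $r(p|J_p)=c_p-H(X_p|X_{S_p^\dagger})=c_p$. Lemma 1 gives $49\le3(49-H(X))$. Therefore

$$\operatorname{gn}(\Gamma^\dagger)\le\tfrac{98}3<32.67<32.77<\operatorname{gn}(\Gamma),$$

which answers the question of [7].

*The example for Remark 2.* The inequalities in [16] are $\sum_{i<j}d_{\pi_i\pi_j}\le N$, for all orderings $\pi$ of the users. They are valid upper bounds, but they are already insufficient for 10 users.

Use Table II without user $u$, with $p\in\mathbb Z_5$ and $S_p=\{p-1,p+1\}$. Give each of the 15 messages DoF $\delta$. There are five cycles $s_p\to t_p\to s_{p+1}\to t_{p+1}\to s_p$, and each message lies on at most two of them. Every ordering thus has at least three backward messages. Hence $\delta=N/12$ satisfies all the inequalities.

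However, the argument of Section III-B gives, in the DoF limit, a polymatroid with $r(p|\{p+2,p+3\})\ge\delta$ and $r(\mathbb Z_5)\le N-10\delta$. It satisfies

$$2r(\mathbb Z_5)-2\delta\ge r(34)+r(45)\ge r(4)+r(35)\ge3\delta .$$

Thus $\delta\le2N/25<N/12$.

We have not determined $d_\Sigma(\mathcal N_k)$ exactly, and the exponent $0.011$ is not claimed to be optimal. Both counterexamples use relays, so they do not decide duality for single-hop interference or X networks.
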